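# Galvin's property and the cofinal types of club filters and measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galvin proved that if $\kappa^{<\kappa}=\kappa>\omega$, then among any $\kappa^+$ clubs of $\kappa$ there are $\kappa$ with club intersection. We show that, with the continuum arbitrarily large, this can fail at every regular uncountable cardinal not covered by his theorem. In particular it can fail at a weakly inaccessible cardinal, which answers a question of Benhamou, Garti and Poveda. We then determine exactly which cardinals can be the first at which a measure has Galvin's property, solving a problem of Gitik and Herpe. Finally, we prove the minimality conjecture of Benhamou and Dobrinen and classify finite iterations of normal measures up to Tukey equivalence.

## 1. Introduction

Let $\kappa$ be regular and uncountable, and let $F$ be a $\kappa$-complete filter on $\kappa$ containing the co-bounded sets. Call a family $\langle A_i:i\in I\rangle$ of members of $F$ *non-Galvin* if $\bigcap_{i\in J}A_i\notin F$ for every $J\in[I]^\kappa$. The *Galvin number* $\mathrm{gal}(F)$ is the least cardinal that is not the size of a non-Galvin family. Thus
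$$\kappa^+\le \mathrm{gal}(F)\le(2^\kappa)^+,$$
and $\mathrm{Gal}(\kappa,F,\lambda)$ in the sense of [GH] says that $\mathrm{gal}(F)\le\lambda$. Galvin's theorem [BHM] says that $\mathrm{gal}(F)=\kappa^+$ if $F$ is normal and $\kappa^{<\kappa}=\kappa$.

### Club filters

Abraham and Shelah [AS] forced the failure of Galvin's property for the club filter at the successor of a given regular cardinal. Benhamou, Garti and Poveda [BGP] used large cardinals to obtain failure at successors of strong limit singular cardinals, and at all successors of singular cardinals simultaneously. They asked about the remaining case, weakly inaccessible cardinals [BGP, Question 5.7]. The problem is restated as open in [BMS, §3.1].

**Theorem 1.** *Assume GCH and let $\theta>\omega_1$ be regular. There is a cofinality-preserving extension in which $2^{\aleph_0}=2^{<\theta}=\theta$, GCH holds from $\theta$ on, and every regular uncountable $\kappa<\theta$ has $\theta$ clubs, any $\kappa$ of which have bounded intersection. In this model, for every regular uncountable $\kappa$,*
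$$\mathrm{gal}(\mathrm{Club}_\kappa)=\begin{cases}\kappa^+&\text{if }\kappa^{<\kappa}=\kappa,\\ (2^\kappa)^+&\text{otherwise.}\end{cases}$$

Failure at a weakly inaccessible cardinal is therefore equiconsistent with an inaccessible. Failure at all regular uncountable cardinals up to $\aleph_{\omega+1}$, for example, needs no large cardinals. The singular cardinals below $\theta$ are not strong limit in this model.

### Measures

A *measure* on $\kappa$ is a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. Measures without Galvin's property were constructed in [BGS] and [BG]. Gitik and Herpe [GH] obtained the first intermediate value, $\mathrm{gal}(W)=\kappa^{++}=2^\kappa$. They showed that a Galvin number has cofinality above $\kappa$, and asked whether $\aleph_{\kappa^+}$ is possible.

**Theorem 2.**

(a) *If $W$ is a measure on $\kappa$ and $\lambda=\mathrm{gal}(W)$, then $\lambda$ is regular and $\mu^{<\kappa}<\lambda$ for all $\mu<\lambda$.*

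(b) *There are no other restrictions. Assume GCH, let $\kappa$ be supercompact, and let $\theta$ be a cardinal with $\mathrm{cf}\,\theta>\kappa$. In an extension preserving cofinalities $\ge\kappa$, we have $2^\kappa=\theta$, and every $\lambda\in[\kappa^+,\theta^+]$ satisfying the conditions in (a) is the Galvin number of a measure on $\kappa$.*

So $\aleph_{\kappa^+}$ is impossible. Part (a) also rules out two cases of the generalizations sketched in [GH, §3]: the value $\aleph_{\kappa^{++}}$, and successors of cardinals of cofinality below $\kappa$. The main theorem of [GH] is unaffected. The successor values in (b) do not need supercompactness: they occur whenever $\kappa$ is measurable after adding $\theta$ Cohen subsets of $\kappa$ (Theorem 3.2).

### The Tukey order

For filters, $W\le_T F$ means that there is a $\subseteq$-monotone map $F\to W$ whose range is a base for $W$. On measures, this order refines the comparison of Galvin numbers.

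Todorcevic proved that selective ultrafilters on $\omega$ are Tukey minimal [RT]. The *minimality conjecture* of Benhamou and Dobrinen [BD] asserts the same for normal measures. They used a more general conjecture to study the Tukey order in Mitchell's models $L[\vec U]$, and determining that order is proposed as a goal in [B].

A *normal iterate* is the ultrafilter on the tuple of critical points of a finite iteration of normal measures with increasing critical points. A combinatorial definition is given in §4. Let $\Pi(U)$ be the finite set of projections of a normal iterate $U$ to single coordinates.

**Theorem 3.**

(a) *For normal iterates, $W\le_T U$ if and only if $\Pi(W)\subseteq\Pi(U)$. In particular, distinct normal measures are Tukey incomparable.*

(b) *If $U$ is a normal measure and $W\le_T U$ is a nonprincipal ultrafilter, then $U\le_{RK}W$, and so $W\equiv_T U$.*

(c) *Assume the Ultrapower Axiom and that there is no $\mu$-measurable cardinal, as in Mitchell's models. Then every nonprincipal countably complete ultrafilter is isomorphic to a normal iterate. Hence (a) determines the Tukey order on all of them, and each type has only finitely many predecessors.*

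The three proofs are independent. Stronger forcing conditions are smaller, and "$\nu$-closed" refers to sequences of length less than $\nu$.

## 2. Club filters

Assume GCH and fix $\theta$ as in Theorem 1. From [AS] we take the idea of building the $\alpha$-th club from its own Cohen generic, so that it avoids ground model sets. Here avoidance is required only at generically chosen points. This lets us use different Cohen forcings at different points, and treat all cardinals together. The use of two orders on one set of conditions follows the usual analysis of Mitchell forcing.

### 2.1 The forcing

Let $\mathrm{Reg}$ be the set of infinite regular cardinals below $\theta$. In an Easton product over $\mathrm{Reg}$, supports have fewer than $\nu$ elements below each regular $\nu\le\theta$.

A *bit of level* $\mu\in\mathrm{Reg}$ is a pair $(\mu,\beta)$ with $\beta<\mu$. Let $\mathbb C$ be the Easton product of the posets $\mathrm{Add}(\mu,1)$, viewed as adding a function $\dot c$ from bits to $2$.

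Let $\kappa\in\mathrm{Reg}$ be uncountable. A *$\kappa$-code* is a set $x$ of fewer than $\kappa$ pairs $(\xi,u)$, where $\xi<\kappa$ and $u$ is a finite set of bits of level below $\kappa$. For a function $c$ from bits to $2$ and a set of ordinals $I$, put
$$x[c]=\{\xi:\exists u\ ((\xi,u)\in x\text{ and }c\restriction u\equiv1)\},\qquad x\restriction I=\{(\xi,u)\in x:\xi\in I\}.$$
A limit ordinal $\eta$ is *safe for* $x$ if $\mathbb C$ forces that the closure of $x[\dot c]$ includes no cofinal subset of $\eta$ lying in $V$. Two facts are immediate.

* **(S1)** For any $\gamma<\eta$, safety of $\eta$ depends only on $x\restriction[\gamma,\eta)$. It holds if this restriction is empty.
* **(S2)** Enlarging the sets $u$ in a code preserves safety.

A condition in $\mathbb Q_\kappa$ is a triple $q=(\gamma,s,\langle x_\alpha:\alpha\in a\rangle)$ such that:

1. $\gamma<\kappa$, $a\in[\theta]^{<\kappa}$, and each $x_\alpha$ is a $\kappa$-code with $x_\alpha=x_\alpha\restriction\gamma$.
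2. $|s|<\kappa$, and each $L\in s$ is a nonempty set of limit ordinals below $\gamma$ with no maximum.
3. For all $L\in s$ and $\alpha\in a$, cofinally many $\eta\in L$ are safe for $x_\alpha$.

Put $q'\le q$ if:

* **(O1)** $\gamma'\ge\gamma$, $a'\supseteq a$, $s'\supseteq s$, and $\sup L>\gamma$ for all $L\in s'\setminus s$.
* **(O2)** $x'_\alpha\restriction\gamma=x_\alpha$ for all $\alpha\in a$.

By (S1), a descending sequence of length less than $\kappa$ has a lower bound given by suprema and unions. We always use this bound at limit stages. Let $\mathbb Q_\omega$ be trivial.

Let $\mathbb T$ be the Easton product of the posets $\mathrm{Add}(\mu,\theta)\times\mathbb Q_\mu$ for $\mu\in\mathrm{Reg}$. For $t\in\mathbb T$, write $\gamma^t_\kappa,s^t_\kappa,a^t_\kappa,x^t_{\kappa,\alpha}$ for the components of its $\mathbb Q_\kappa$-part. The $\alpha$-th columns of its Cohen parts form a condition $c^t_\alpha\in\mathbb C$.

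Let $\mathrm{ind}(t)$ be the set of $\alpha$ such that $c^t_\alpha\ne\emptyset$ or $\alpha\in a^t_\kappa$ for some $\kappa$. For $Z\subseteq\theta$, obtain $t|Z$ by deleting the Cohen values and codes with indices outside $Z$, keeping every $\gamma^t_\kappa$ and $s^t_\kappa$.

For regular $\mu\le\theta$, factor $\mathbb T=\mathbb T_{\le\mu}\times\mathbb T_{>\mu}$. The second factor is $\mu^+$-closed. Conditions in the first have $|\mathrm{ind}(t)|<\mu$. If $|Z|\le\mu$, at most $\mu^{<\mu}=\mu$ of them have $\mathrm{ind}(t)\subseteq Z$. Two conditions with the same restriction to the intersection of their index sets are compatible. So $\mathbb T_{\le\mu}$ is $\mu^+$-c.c. by the $\Delta$-system lemma.

Let $G$ be $\mathbb T$-generic. By Easton's lemma,
$$\text{every $\mu$-sequence of ordinals in $V[G]$ lies in $V[G_{\le\mu}]$.}\tag{1}$$
With the chain conditions, this shows that cofinalities are preserved. Since $|\mathbb T|=\theta$, the usual counting of names gives $2^{\aleph_0}=2^{<\theta}=\theta$ and GCH from $\theta$ on.

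Our model will be an inner model of $V[G]$. Define $t'\preceq t$ just as $t'\le t$, but with (O2) weakened to
$$c^{t'}_\alpha\Vdash_{\mathbb C}\ x^{t'}_{\kappa,\alpha}[\dot c]\cap\gamma^t_\kappa=x^t_{\kappa,\alpha}[\dot c]\qquad(\alpha\in a^t_\kappa).$$
Let $\mathbb P$ be the set of conditions of $\mathbb T$ with this preorder.

**Lemma 2.1.** *If $t'\preceq t$, there is $t''\le t$ with $t''\preceq t'$.*

*Proof.* For each $\kappa$ and $\alpha\in a^t_\kappa$, replace the part of $x^{t'}_{\kappa,\alpha}$ below $\gamma^t_\kappa$ by $x^t_{\kappa,\alpha}$. Clause 3 for $L\in s^t_\kappa$ is inherited from $t$. Any other $L\in s^{t'}_\kappa$ has $\sup L>\gamma^t_\kappa$, so by (S1) clause 3 is inherited from $t'$. The resulting condition is as required. ∎

Consequently the $\preceq$-upward closure $H$ of $G$ is $\mathbb P$-generic. The model $V[H]$ contains the Cohen generics $c_\alpha=\bigcup_{t\in G}c^t_\alpha$. It therefore has the cofinalities and cardinal arithmetic stated in Theorem 1.

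Fix an uncountable $\kappa\in\mathrm{Reg}$, and omit the subscript $\kappa$ from now on. In $V[H]$ let
$$X_\alpha=\bigcup\{x^t_\alpha[c_\alpha]:t\in H,\ \alpha\in a^t\}.$$
Then $X_\alpha\cap\gamma^t=x^t_\alpha[c_\alpha]$ for each such $t$. Any $\alpha$ can be added to $a^t$ with the empty code, and pairs $(\xi,\emptyset)$ can be added above $\gamma^t$. So $X_\alpha$ is unbounded in $\kappa$. Let $C_\alpha$ be its closure in $\kappa$.

### 2.2 Making limit points safe

Let $\dot D$ be a $\mathbb P$-name for an unbounded subset of $\kappa$. In the next two lemmas, "forces" refers to $\mathbb T$, with $\dot D$ interpreted by $H$.

**Lemma 2.2.** *Let $t\in\mathbb T$, let $\mu<\kappa$ be regular, and let $b\in[a^t]^{<\mu}$. There is $t^*\le t$, with the same $\mathbb T_{\le\mu}$-part as $t$, such that $\eta=\gamma^{t^*}$ exceeds $\gamma^t$, is safe for $x^{t^*}_\alpha$ for all $\alpha\in b$, and is forced by $t^*$ to be a limit point of $\dot D$.*

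*Proof.* Write $t=(l,h_0)\in\mathbb T_{\le\mu}\times\mathbb T_{>\mu}$. We build a continuous descending sequence $\langle h_i:i\le\mu\rangle$, conditions $l_i\le l$, and distinct bits $e_i$ of level $\mu$. Put $\gamma_i=\gamma^{h_i}$.

At step $i<\mu$, a bookkeeping device supplies $k_i\le l$. By Lemma 2.1, choose $(l',h')\le(k_i,h_i)$ such that
$$(l',h')\Vdash_{\mathbb P}\dot D\cap(\gamma_i,\gamma^{h'})\ne\emptyset .$$
Choose a new bit $e_i$ of level $\mu$ outside the domain of every $c^{l'}_\alpha$. Then make two changes.

* Obtain $l_i$ from $l'$ by setting $c_\alpha(e_i)=1$ for all $\alpha\in b$. This is possible because $|b|<\mu$.
* Obtain $h_{i+1}$ from $h'$ by replacing $(\xi,u)$ with $(\xi,u\cup\{e_i\})$ whenever $\alpha\in b$, $(\xi,u)\in x^{h'}_\alpha$ and $\xi\ge\gamma_i$.

By (S2), $h_{i+1}$ is a condition, and $h_{i+1}\le h_i$. Moreover $(l_i,h_{i+1})\preceq(l',h')$. Since $\dot D$ is a $\mathbb P$-name,
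$$(l_i,h_{i+1})\text{ forces }\dot D\cap(\gamma_i,\gamma_{i+1})\neq\emptyset.\tag{2}$$

For the bookkeeping, let $Z_i=\mathrm{ind}(l)\cup\bigcup_{j<i}\mathrm{ind}(l_j)$ and $Z=Z_\mu$. Every $k\le l$ with $\mathrm{ind}(k)\subseteq Z$ has its indices in some $Z_i$ with $i<\mu$, and each $Z_i$ accounts for at most $\mu$ conditions. We may therefore arrange that every such $k$ equals $k_i$ for unboundedly many $i$. Let $t^*=(l,h_\mu)$ and $\eta=\gamma_\mu$.

*The ordinal $\eta$ is forced to be a limit point.* By (2), it suffices to show that every $m\le l$ is compatible with $l_i$ for unboundedly many $i$. Take any $i$ with $k_i=m|Z$. Then $l_i\le m|Z$ and $\mathrm{ind}(l_i)\subseteq Z$. Adjoin to $l_i$ all Cohen values and codes of $m$ with indices outside $Z$. We check clause 3 for an adjoined code in a factor $\mathbb Q_\nu$. For $L\in s^m_\nu$ it holds because $m$ is a condition. Any other $L$ has $\sup L>\gamma^m_\nu$, and the code is empty above $\gamma^m_\nu$, so (S1) applies. The result extends both $m$ and $l_i$.

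*The ordinal $\eta$ is safe.* Let $\alpha\in b$ and $x=x^{t^*}_\alpha$. If $c(e_i)=0$, then $x[c]$ misses $[\gamma_i,\gamma_{i+1})$. Let $r\in\mathbb C$, and let $E\in V$ be cofinal in $\eta$. Choose $i_0<\mu$ such that $e_i\notin\mathrm{dom}\,r$ for $i\ge i_0$. Choose $\xi\in E$ and $i_1<\mu$ with $\gamma_{i_0}<\xi<\gamma_{i_1}$. Extend $r$ by giving $e_i$ the value $0$ for $i_0\le i<i_1$. The extension forces that $x[\dot c]$ misses $[\gamma_{i_0},\gamma_{i_1})$, and hence that $\xi$ is not in its closure. ∎

**Lemma 2.3.** *For densely many $t\in\mathbb T$ there is $L\in s^t$ such that $t$ forces every element of $L$ to be a limit point of $\dot D$.*

*Proof.* Let $\sigma=\omega$ if $\kappa$ is inaccessible, and $\sigma=\mathrm{cf}\,\chi$ if $\kappa=\chi^+$. Call a set *small* if its size is less than some regular cardinal below $\kappa$. In every case, a union of fewer than $\sigma$ small sets is small, and a set of size less than $\kappa$ is a nondecreasing union of $\sigma$ small sets.

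Given $t_0$, we build a continuous descending sequence $\langle t_n:n\le\sigma\rangle$ with constant $\mathbb T_{\le\sigma}$-part. Limits exist because $\mathbb T_{>\sigma}$ is $\sigma^+$-closed.

Given $t_n$, write $a^{t_n}$ as a nondecreasing union $\bigcup_{m<\sigma}a_{n,m}$ of small sets. The set $b_n=\bigcup_{k\le n}a_{k,n}$ is small, so there is a regular $\mu\in[\sigma,\kappa)$ with $|b_n|<\mu$. Apply Lemma 2.2 to $t_n,\mu,b_n$ to obtain $t_{n+1}$ and $\eta_n$.

Let $L=\{\eta_n:n<\sigma\}$, a cofinal subset of $\gamma^{t_\sigma}$. Each $\alpha\in a^{t_\sigma}$ lies in $b_n$ for all large $n$, so $\eta_n$ is safe for $x^{t_\sigma}_\alpha$ for all large $n$. Adding $L$ to $s^{t_\sigma}$ therefore gives a condition. This condition extends every $t_n$ with $n<\sigma$, since $\sup L>\gamma^{t_n}$. ∎

### 2.3 Proof of Theorem 1

It suffices to show that each unbounded $D\subseteq\kappa$ in $V[H]$ is included in fewer than $\kappa$ of the $C_\alpha$. We may count in $V[G]$, which has the same cardinals.

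By Lemma 2.3, there are $t\in G$ and $L\in s^t$ consisting of limit points of $D$. For $\eta\in L$, choose $d_\eta\subseteq D\cap\eta$ cofinal in $\eta$ and of order type $\mathrm{cf}\,\eta$. By (1) and the chain condition, $d_\eta$ has a name whose conditions have indices in a set $Y_\eta$ of size at most $\mathrm{cf}\,\eta$. The set $Y=\bigcup_{\eta\in L}Y_\eta$ has size less than $\kappa$.

Suppose that $\alpha\notin Y$ and $D\subseteq C_\alpha$. Strengthen $t$ in $G$ so that $\alpha\in a^t$, and take $\eta\in L$ safe for $x=x^t_\alpha$. Then $d_\eta$ is included in the closure of $x[c_\alpha]$.

Factor $\mathbb T\cong\mathbb C\times\mathbb T'$, where the first factor adds $c_\alpha$. Since $\alpha\notin Y_\eta$, the set $d_\eta$ has a $\mathbb T'$-name. Let $(r,t')\in G$ force the inclusion just noted. Then
$$E=\{\xi<\eta: r\Vdash_{\mathbb C}\xi\text{ is in the closure of }x[\dot c]\}$$
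lies in $V$. It includes $d_\eta$, because membership of any given element in $d_\eta$ is forced by an extension of $t'$ alone. So $E$ is cofinal in $\eta$, contradicting safety. ∎

## 3. Galvin numbers of measures

### 3.1 Proof of Theorem 2(a)

Suppose that $\lambda=\mathrm{gal}(W)$ is singular, say $\lambda=\sup_{i<\chi}\lambda_i$ with $\chi,\lambda_i<\lambda$. Take non-Galvin families $\langle B_i:i<\chi\rangle$ and $\langle A^i_\alpha:\alpha<\lambda_i\rangle$. Among any $\kappa$ pairs $(i,\alpha)$, either $\kappa$ values of $i$ occur or one value occurs $\kappa$ times. So the sets $B_i\cap A^i_\alpha$ form a non-Galvin family of size $\lambda$, a contradiction.

If $\langle A_\alpha:\alpha<\mu\rangle$ is non-Galvin, then so is $\langle\bigcap_{\alpha\in y}A_\alpha:y\in[\mu]^{<\kappa}\rangle$. Indeed, $\kappa$ is inaccessible, so any $\kappa$ distinct sets have a union of size at least $\kappa$. Thus $\mu<\lambda$ implies $\mu^{<\kappa}<\lambda$. ∎

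### 3.2 A construction of measures

In §§3.2–3.3 we assume the following.

> $g$ is $\mathrm{Add}(\kappa,\theta)$-generic over $V_0$. The universe $V$ is $V_0[g]$, or a generic extension of it with no new $\kappa$-sequences of ordinals. In $V$, $U$ is a normal measure on $\kappa$.

The model of [GH] has this form. We alter values of a generic, as in Woodin's method and in [BG, GH].

Let $j$ be the ultrapower embedding by $U$, so that $j(g)$ is generic over $M_0=j(V_0)$. View $g$ as a function $\theta\times\kappa\to2$. For $\alpha<\theta$, let $A_\alpha$ be whichever of the two sets $\{\nu:g(\alpha,\nu)=\epsilon\}$ belongs to $U$.

For $z\in\mathcal P(\theta)\cap V_0$, obtain $g_z$ from $j(g)$ by flipping all values on $j(\theta\setminus z)\times\{\kappa\}$. This flip is an automorphism lying in $M_0$, and it fixes $j(p)$ for every $p\in\mathrm{Add}(\kappa,\theta)$. So $j\restriction V_0$ lifts to $j_z:V_0[g]\to M_0[g_z]$, and
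$$U_z=\{X\subseteq\kappa:\kappa\in j_z(X)\}$$
is a normal measure in $V$. By construction,
$$A_\alpha\in U_z\iff\alpha\in z.\tag{3}$$

Fix an ordinal $S\le\theta$, and consider only $z\subseteq S$. A *support* of $X\subseteq\kappa$ is a set $a\in[S]^{\le\kappa}$ such that whether $X\in U_z$ depends only on $z\cap a$. Every $X$ has a support. Indeed, by the $\kappa^+$-c.c., $X$ has a name using only columns in some $d\in V_0$ of size at most $\kappa$, and the columns of $g_z$ in $j(d)$ depend only on $z\cap d$.

For a function $\rho$ into $\kappa$, write $\rho_{<\nu}=\{\alpha:\rho(\alpha)<\nu\}$. Two such functions *cohere* if they are bounded on the same subsets of their common domain. In that case $\rho_{<\nu}$ and $\rho'_{<\nu}$ agree on the common domain for club many $\nu<\kappa$.

A *system on* $S$ is a family $\Gamma$ of pairwise coherent functions into $\kappa$ such that:

* their domains form a cofinal subset of $[S]^{\le\kappa}$;
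* $\rho_{<\nu}\in V_0$ for all $\rho\in\Gamma$ and $\nu<\kappa$.

Say that $\rho$ *supports* $X$ if its domain is a support of $X$. Define
$$E(X,\rho)=\{\nu<\kappa:X\in U_{\rho_{<\nu}}\},$$
and put $X\in W_\Gamma$ if $E(X,\rho)\in U$ for some $\rho\in\Gamma$ supporting $X$.

The choice of $\rho$ is immaterial: compare two choices with a third whose domain includes both, and use coherence. Any fewer than $\kappa$ sets have a common supporting $\rho$, so $W_\Gamma$ is a measure. By (3), it contains $A_\alpha$ for every $\alpha\in S$.

For subsets of $\kappa$, write $X_\xi\to X$ if $X_\xi\cap(\xi+1)=X\cap(\xi+1)$ for all $\xi<\kappa$. Galvin's observation is that then
$$\bigcap_{\xi<\kappa}X_\xi=X\cap\mathop{\triangle}_{\xi<\kappa}X_\xi.\tag{4}$$

**Lemma 3.1.**

(i) *If $B\subseteq S$ and $|B\cap\rho_{<\nu}|<\kappa$ for all $\rho\in\Gamma$ and $\nu<\kappa$, then $\mathrm{gal}(W_\Gamma)>|B|$.*

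(ii) *Let $X$ and $X_\xi$ ($\xi<\kappa$) be members of $W_\Gamma$, all supported by $\rho\in\Gamma$. If $X_\xi\to X$ and $E(X_\xi,\rho)\to E(X,\rho)$, then $\bigcap_\xi X_\xi\in W_\Gamma$.*

*Proof.* (i) If $J\in[B]^\kappa$, then by (3) the set $\bigcap_{\alpha\in J}A_\alpha$ lies in no $U_{\rho_{<\nu}}$. So $\langle A_\alpha:\alpha\in B\rangle$ is non-Galvin.

(ii) Let $Y=\bigcap_\xi X_\xi$. By (4), $Y\in U_z$ if and only if $X$ and all the $X_\xi$ lie in $U_z$. Hence $\rho$ supports $Y$, and $E(Y,\rho)=E(X,\rho)\cap\bigcap_\xi E(X_\xi,\rho)$. This set is in $U$ by a second use of (4). ∎

### 3.3 Successor values

**Theorem 3.2.** *Under the assumption of §3.2, for every cardinal $\mu\in[\kappa,\theta]$ there is a measure $W$ on $\kappa$ with $\mathrm{gal}(W)=(\mu^{<\kappa})^+$.*

*Proof.* Let $S=\mu$. Let $\Gamma$ consist of all partial functions $\rho$ from $\mu$ to $\kappa$ with $|\rho_{<\nu}|<\kappa$ for every $\nu<\kappa$. This is a system, since $[\mu]^{<\kappa}\subseteq V_0$. Put $W=W_\Gamma$. Lemma 3.1(i) and Theorem 2(a) give $\mathrm{gal}(W)>\mu^{<\kappa}$.

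Let $X_i\in W$ for $i<(\mu^{<\kappa})^+$, with supports $\{e_i(\zeta):\zeta<\kappa\}$. For $\xi<\kappa$ and $y\in[\mu]^{<\kappa}$, the *$(\xi,y)$-type* of $i$ is
$$\big(X_i\cap(\xi+1),\ \{z\subseteq y:X_i\in U_z\}\big).$$
Each pair $(\xi,y)$ has fewer than $\kappa$ types. So at most $\mu^{<\kappa}$ indices have some type that is shared by fewer than $\kappa$ indices. Let $i_0$ be any other index.

Recursively choose distinct indices $i_\xi$, for $\xi<\kappa$, such that $i_\xi$ has the same $(\xi,y_\xi)$-type as $i_0$, where
$$y_\xi=\{e_{i_\eta}(\zeta):\eta,\zeta<\xi\}.$$
The sequence $\langle y_\xi\rangle$ is nondecreasing and continuous, with $y_0=\emptyset$. Hence there is $\rho\in\Gamma$ with $\rho_{<\nu}=y_\nu$ for all $\nu$, and it supports every $X_{i_\xi}$.

Equality of types gives $X_{i_\xi}\to X_{i_0}$. Since $y_\nu\subseteq y_\xi$ for $\nu\le\xi$, it also gives $E(X_{i_\xi},\rho)\to E(X_{i_0},\rho)$. By Lemma 3.1(ii), $\bigcap_\xi X_{i_\xi}\in W$. ∎

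### 3.4 Proof of Theorem 2(b)

For weakly inaccessible values we use a generic system. After Laver's preparation [L], which is $\kappa$-c.c. and has size $\kappa$, we have a model $\bar V$ in which GCH holds from $\kappa$ on and $\kappa$ remains supercompact after any $\kappa$-directed closed forcing.

Work in $\bar V$. A *block* is a set $\{\alpha<\theta:|\alpha|=\chi\}$, where $\chi<\theta$ is a cardinal. Let $\mathbb R$ consist of the partial functions $\rho$ from $\theta$ to $\kappa$, of size at most $\kappa$, such that each $\rho_{<\nu}$ meets each block in fewer than $\kappa$ points. Put $\rho'\le\rho$ if they cohere and $\mathrm{dom}\,\rho'\supseteq\mathrm{dom}\,\rho$.

Pairwise coherent conditions $\rho^\xi$, for $\xi<\kappa$, have a lower bound $\rho$, determined by
$$\rho_{<\nu}=\bigcup_{\xi<\nu}\rho^\xi_{<\nu}.$$
Hence $\mathbb R$ is $\kappa^+$-directed closed. It is $\kappa^{++}$-c.c. by the $\Delta$-system lemma and $2^\kappa=\kappa^+$. Any $\kappa$ points can be added to the domain of a condition by mapping them injectively into $\kappa$.

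Let $K\times g$ be generic for $\mathbb R\times\mathrm{Add}(\kappa,\theta)$, and put $V_0=\bar V[K]$ and $V=V_0[g]$. Cofinalities are preserved, $\kappa$ is measurable in $V$, and $2^\kappa=\theta$. Theorem 3.2 provides all the required successor values.

Now let $\lambda\in(\kappa,\theta]$ be weakly inaccessible. It is inaccessible in $\bar V$. Every set of $\kappa$ ordinals in $V$ is covered by such a set in $\bar V$, so $\Gamma=\{\rho\in K:\mathrm{dom}\,\rho\subseteq\lambda\}$ is a system on $\lambda$. Applying Lemma 3.1(i) to the blocks below $\lambda$ gives $\mathrm{gal}(W_\Gamma)\ge\lambda$.

**Claim.** *In $V$, let $\rho_i\in\Gamma$ and $X_i,E_i\subseteq\kappa$ for $i<\lambda$. There are distinct indices $i_\xi$ ($\xi<\kappa$) and $\rho\in\Gamma$ such that $\rho\supseteq\rho_{i_\xi}$ for all $\xi$, $X_{i_\xi}\to X_{i_0}$, and $E_{i_\xi}\to E_{i_0}$.*

*Proof.* We argue by density in $\bar V$, below a condition $(r,p)$ forcing that we have names for such sequences.

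For each $i$, choose $(r_i,p_i)\le(r,p)$ that decides $\rho_i$ and forces $X_i,E_i$ to be the values of specific nice Cohen names $\sigma_i,\tau_i\in\bar V$. This is possible because $\mathbb R$ adds no $\kappa$-sequences. We may assume $r_i\le\rho_i$. After replacing $r_i$ by an equivalent condition, we may assume $r_i\supseteq\rho_i$. Enlarge $r_i$ so that $d_i=\mathrm{dom}\,r_i$ contains every column used by $p_i,\sigma_i,\tau_i$.

Since $\lambda$ is inaccessible, there are $\lambda$ indices for which:

* the $d_i$ form a $\Delta$-system with root $d$ and have the same order type;
* the order isomorphism $d_i\to d_{i'}$ fixes $d$ pointwise and carries $(r_i,p_i,\sigma_i,\tau_i)$ to $(r_{i'},p_{i'},\sigma_{i'},\tau_{i'})$.

The sets $d_i\setminus d$ are disjoint, and any $\kappa$ blocks below $\lambda$ have a union of size less than $\lambda$. So we can recursively choose a set $I$ of $\kappa$ of these indices such that each block below $\lambda$ meets $d_i\setminus d$ for at most one $i\in I$. Then $\rho=\bigcup_{i\in I}r_i\restriction\lambda$ is a condition. The conditions $\rho$ and $r_i$ ($i\in I$) pairwise agree on common domains, so they have a lower bound $r'$.

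Fix $i_0\in I$ and $\xi<\kappa$. Let $q\le p_{i_0}$ decide $\sigma_{i_0}$ and $\tau_{i_0}$ on $\xi+1$. Its restriction $q_0$ to the columns in $d_{i_0}$ makes the same decisions. For all but fewer than $\kappa$ many $i\in I$, the condition $q$ uses no column in $d_i\setminus d$. For these $i$, the copy of $q_0$ on $d_i$ is compatible with $q$. Their union extends $p_i$ and forces $\sigma_i,\tau_i$ to agree with $\sigma_{i_0},\tau_{i_0}$ on $\xi+1$.

Thus $p_{i_0}$ forces that, for every $\xi$, there are $\kappa$ many $i\in I$ with this agreement and with $p_i$ in the generic filter. In an extension containing $(r',p_{i_0})$ we can therefore choose the $i_\xi$ recursively, and $\rho$ witnesses the claim. ∎

Given $X_i\in W_\Gamma$ for $i<\lambda$, choose $\rho_i\in\Gamma$ supporting $X_i$, and apply the claim with $E_i=E(X_i,\rho_i)$. Since $\rho\supseteq\rho_{i_\xi}$, we have $E(X_{i_\xi},\rho)=E_{i_\xi}$. Lemma 3.1(ii) gives $\bigcap_\xi X_{i_\xi}\in W_\Gamma$. Hence $\mathrm{gal}(W_\Gamma)=\lambda$. ∎

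## 4. The Tukey order on normal iterates

For a set $A$ of finite sequences of ordinals, write $A_s=\{\eta:s^\frown\eta\in A\}$ and $A|\xi=A\cap\xi^{<\omega}$.

A *measure tree* of height $n\ge1$ is a nonempty set $T$ of increasing sequences of ordinals of length at most $n$, closed under initial segments. Each $s\in T$ of length less than $n$ is assigned a normal measure $D_s$, on a cardinal $\lambda_s$ above all entries of $s$, such that $T_s\in D_s$. Nodes of length $n$ are *top nodes*.

A subtree is *large* if it is a measure tree of the same height with the same measures. The top levels of the large subtrees generate an ultrafilter $U_T$, the iterated sum of the $D_s$. These ultrafilters are the *normal iterates*. The set $\Pi(U_T)$ consists of the images of $U_T$ under the maps $s\mapsto s(k)$, for $k<n$. We identify an ultrafilter with its restriction to any of its members, so passing to a large subtree changes nothing.

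### 4.1 Necessity in Theorem 3(a)

**Lemma 4.1.** *Let $E$ be a normal measure on $\delta$, and let $\mathcal F_\xi\subseteq\mathcal P(\xi^{<\omega})$ for $\xi<\delta$. For $t\subseteq\delta^{<\omega}$ put $\varphi(t)=\{\xi<\delta:t|\xi\in\mathcal F_\xi\}$. Then $E$ has no base consisting of values of $\varphi$.*

*Proof.* Let $k:V\to N$ be the ultrapower by $E$, and let $\mathcal F=k(\langle\mathcal F_\xi\rangle)_\delta\in N$. Then $\varphi(t)\in E$ if and only if $t\in\mathcal F$. Also $\varphi\in N$, since $V_{\delta+1}\subseteq N$. If there were such a base, then
$$E=\{X\subseteq\delta:\exists t\in\mathcal F\ \varphi(t)\subseteq X\}\in N.$$
But no measure belongs to its own ultrapower. ∎

Suppose that $W=U_S\le_T U=U_T$. Truncations of $S$ give Rudin–Keisler projections of $W$, which are also Tukey below $U$. So it suffices to show that the last coordinate projection of $W$ lies in $\Pi(U)$.

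Suppose it does not. Then some set of ordinals belongs to every member of $\Pi(U)$ but not to this projection. Passing to large subtrees, we may assume that
$$\text{the last entry of a top node of $S$ is never an entry of a node of $T$.}\tag{5}$$

Let $F$ be the filter of all $A\subseteq T$ such that $\emptyset\in A$ and $A_s\in D_s$ for every non-top $s\in T$. Map $A\in F$ to the set of top nodes all of whose initial segments, including the node itself, lie in $A$. This map witnesses $U\le_T F$. So there is a monotone $f:F\to W$ whose range is a base.

The next step adapts the continuity arguments of [DT, BD, B]. For $A\subseteq T$ and a top node $w$ of $S$ with last entry $\xi$, put
$$w\in\hat f(A)\iff w\in f(B)\text{ for every }B\in F\text{ with }B|\xi=A|\xi .$$
This depends only on $w$ and $A|\xi$. Clearly $\hat f(A)\subseteq f(A)$ for $A\in F$.

For each such $w$ and each $t\subseteq T|\xi$, choose, if possible, $B_{w,t}\in F$ with $B_{w,t}|\xi=t$ and $w\notin f(B_{w,t})$. Let $\tilde A$ consist of $\emptyset$ and the nodes $s^\frown\eta\in T$ lying in every chosen $B_{w,t}$ with $\max w<\eta$. For $\xi<\lambda_s$, there are fewer than $\lambda_s$ pairs $(w,t)$ with $\max w=\xi$. By normality of the $D_s$, it follows that $\tilde A\in F$.

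Let $A\in F$ with $A\subseteq\tilde A$. Suppose that $w\notin\hat f(A)$, and let $\xi=\max w$. By (5), no node of $A$ ends in $\xi$. Hence $A\subseteq B_{w,A|\xi}$, and so $w\notin f(A)$. Thus $\hat f(A)=f(A)$ for all such $A$. It follows that $W$ has a base consisting of values of $\hat f$.

Let $i:V\to P$ be the ultrapower by the ultrafilter of $S$ with its top level removed, and let $v=[\mathrm{id}]$. If $S$ has height one, take $i=\mathrm{id}$ and $v=\emptyset$. In $P$, let $E$ be the normal measure assigned to the node $v$ of $i(S)$, say on $\delta$.

By Łoś's theorem, the sets $i(X)_v$ for $X\in W$ form a base for $E$. So $E$ has a base consisting of sets $i(\hat f(A))_v$. In $P$, define
$$\mathcal F_\xi=\{t\subseteq i(T)|\xi: v^\frown\xi\in i(\hat f)(t)\}\qquad(\xi<\delta).$$
With $\varphi$ as in Lemma 4.1, we have $i(\hat f(A))_v=\varphi(i(A)|\delta)$. This contradicts Lemma 4.1 in $P$. ∎

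### 4.2 Sufficiency in Theorem 3(a)

**Lemma 4.2.** *In any measure tree there are sets $Z_s\in D_s$ such that $Z_s\cap Z_{s'}=\emptyset$ whenever $D_s\ne D_{s'}$.*

*Proof.* Let $\Lambda$ be the set of all the $\lambda_s$. We first check that every limit ordinal $\gamma$ has a closed unbounded subset disjoint from $\Lambda$. This is trivial for $\gamma=\omega$. A singular $\gamma$ has a closed unbounded subset containing no regular cardinal. If $\gamma$ is regular and uncountable, take the club of nonzero $\beta<\gamma$ such that $s\in\beta^{<\omega}$ and $\lambda_s<\gamma$ imply $\lambda_s<\beta$.

By induction on $\gamma$, there are pairwise disjoint clubs $C_\lambda\subseteq\lambda$ for $\lambda\in\Lambda\cap(\gamma+1)$. Only the limit step needs an argument. Take $C$ closed unbounded in $\gamma$, disjoint from $\Lambda$, with $0\in C$. For consecutive elements $\beta<\beta'$ of $C$ and for $\lambda\in\Lambda\cap(\beta,\beta')$, use the clubs obtained at stage $\beta'$ with all ordinals $\le\beta$ removed. If $\gamma\in\Lambda$, put $C_\gamma=C$.

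Fix such clubs for all of $\Lambda$. For a given $\lambda$, at most $\lambda$ distinct measures $D^\alpha$ on $\lambda$ occur in the tree; index them by ordinals below $\lambda$. For $\alpha\neq\beta$ choose disjoint sets $A_{\alpha\beta}\in D^\alpha$ and $A_{\beta\alpha}\in D^\beta$. The sets
$$\{\eta\in C_\lambda:\eta>\alpha,\text{ and }\eta\in A_{\alpha\beta}\text{ for all indices }\beta<\eta\text{ other than }\alpha\}\in D^\alpha$$
are pairwise disjoint. ∎

Let $W=U_T$ have height $n$ and coordinate projections $W_0,\dots,W_{n-1}$. Shrink $T$ so that $T_s\subseteq Z_s$ for all non-top $s$.

Given a large subtree $T'$, let $X_k$ be the set of $\eta$ such that, for every $s\in T'$ of length $k$,
$$s^\frown\eta\in T\implies s^\frown\eta\in T'.$$
Fix $s\in T'$ of length $k$. Then $X_k$ contains each $\eta\in Z_s$ that lies in $T'_{s'}$ for all $s'\in T'|\eta$ of length $k$ with $D_{s'}=D_s$. By normality, $X_k$ has $D_s$-measure one. Therefore $X_k\in W_k$.

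By induction on initial segments, every top node of $T$ lying in $\prod_kX_k$ belongs to $T'$. So $W$ is generated by the sets $T\cap\prod_kX_k$ with $X_k\in W_k$.

If $\Pi(W)\subseteq\Pi(U)$, choose coordinate maps $\pi_k$ projecting $U$ to $W_k$. Then $X\mapsto T\cap\prod_k\pi_k[X]$ is a monotone map from $U$ onto a base for $W$. This proves Theorem 3(a). ∎

### 4.3 Proof of Theorem 3(b) and (c)

(b) Since $W\le_T U$, the ultrafilter $W$ is countably complete. So there is a normal measure $U'\le_{RK}W$, derived from the critical point of its ultrapower embedding. Then $U'\le_T U$, and (a) gives $U'=U$.

(c) Goldberg proved that, under these hypotheses, the ultrapower embedding of every countably complete ultrafilter is a finite iteration of internal ultrapowers by normal measures [G, §5.3]. We recall why the critical points can be made increasing.

Suppose that $E$ is a normal measure on $\delta$ in $M$, and that $D$ is a normal measure on $\lambda\le\delta$ in $\mathrm{Ult}(M,E)$. That ultrapower is closed under $\delta$-sequences in $M$. So $D$ is a normal measure in $M$, and the ultrapower embedding of $\mathrm{Ult}(M,E)$ by $D$ is the restriction of $j^M_D$. Hence applying $E$ and then $D$ gives the same embedding as applying $D$ and then $j_D(E)$.

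By induction on length, appending $D$ to an increasing iteration with critical points $\delta_k$ therefore gives the embedding of an increasing iteration whose critical points are $\lambda$ and the $j_D(\delta_k)$. So every finite iteration can be made increasing. By Łoś's theorem, the ultrafilter derived from the tuple of critical points is a normal iterate with the same ultrapower embedding. It is therefore isomorphic to the given ultrafilter. The remaining assertions follow from (a), since each $\Pi(U)$ is finite. ∎

## References

[AS] U. Abraham and S. Shelah, *On the intersection of closed unbounded sets*, J. Symbolic Logic 51 (1986).

[B] T. Benhamou, *On ultrapowers and cohesive ultrafilters*, arXiv:2410.06275.

[BD] T. Benhamou and N. Dobrinen, *Cofinal types of ultrafilters over measurable cardinals*, arXiv:2304.07214.

[BG] T. Benhamou and M. Gitik, *On Cohen and Prikry forcing notions*, J. Symbolic Logic 89 (2024).

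[BGP] T. Benhamou, S. Garti and A. Poveda, *Negating the Galvin property*, J. London Math. Soc. 108 (2023); arXiv:2112.13373.

[BGS] T. Benhamou, S. Garti and S. Shelah, *Kurepa trees and the failure of the Galvin property*, Proc. Amer. Math. Soc. 151 (2023); arXiv:2111.11823.

[BHM] J. Baumgartner, A. Hajnal and A. Máté, *Weak saturation properties of ideals*, in Infinite and Finite Sets, North-Holland, 1975.

[BMS] T. Benhamou, J. T. Moore and L. Serafin, *Ultrafilters over successor cardinals and the Tukey order*, arXiv:2507.22307.

[DT] N. Dobrinen and S. Todorcevic, *Tukey types of ultrafilters*, Illinois J. Math. 55 (2011).

[G] G. Goldberg, *The Ultrapower Axiom*, De Gruyter, 2022; arXiv:2006.03293.

[GH] M. Gitik and S. Herpe, *The Galvin property at $\kappa^{++}$ and not at $\kappa^+$*, arXiv:2508.14619 (August 2025).

[L] R. Laver, *Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing*, Israel J. Math. 29 (1978).

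[RT] D. Raghavan and S. Todorcevic, *Cofinal types of ultrafilters*, Ann. Pure Appl. Logic 163 (2012).
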